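\documentclass[11pt]{amsart}
\usepackage[top=20mm,bottom=20mm,left=20mm,right=20mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\bn}{\bar\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
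\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Level sets of minimal graphs in hyperbolic space]{The level sets of minimal graphs over convex and horo-convex rings in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal graph over a convex ring, with constant heights on the two boundary components, has convex level sets in Euclidean space and in the sphere. We show that this is false in hyperbolic space of every dimension at least three. On the other hand, the level sets over a horo-convex ring are strictly horo-convex, and in these dimensions no weaker non-negative lower curvature bound is inherited from the boundary. For $p$-harmonic functions in $\bbH^{n+1}$ we prove that horo-convexity is inherited if and only if $p\leq 2n+1$.
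\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Results}

We work in the hyperbolic space $(\bbH^{n+1},\bar g)$ of curvature $-1$, where $n\geq 1$, with Levi-Civita connection $\bn$. A {\it body} is a compact set with non-empty interior. Two convex bodies $K_{1}\subset\inte K_{0}$ determine the {\it convex ring}
\[
\Omega=\inte K_{0}\setminus K_{1}.
\]
We are interested in the minimal hypersurfaces of $\bbH^{n+1}\times\bbR$ which are graphs over $\Omega$ and whose two boundary components lie in horizontal slices. The problem is whether all their horizontal sections are convex. The answer is known to be yes in Euclidean space \cite{Korevaar} and in the sphere \cite{WangZhang}. In this paper we decide the remaining case of negative curvature for $n\geq2$. Here the answer is no, and it turns into yes once convexity is replaced by the following classical notion.

\begin{defn}
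A body in $\bbH^{n+1}$ is {\it horo-convex} if it is an intersection of closed horoballs.
\end{defn}

For a smooth body this amounts to $\ka_{i}\geq1$, where the principal curvatures $\ka_{i}$ are taken with respect to the outer normal, so that they equal $\coth R$ on a sphere of radius $R$. If $\ka_{i}>1$, the body is called {\it strictly horo-convex}. Our arguments also cover $p$-harmonic functions, and we treat the two equations side by side.

\begin{assum}\label{assum}
Let $\Omega$ be a convex ring and $T>0$. The function $u\in C^{0}(K_{0})$ satisfies $u=0$ on $\del K_{0}$ and $u=T$ on $K_{1}$, and one of the following holds:
\begin{enumerate}
\item[(M)] $u\in C^{2}(\Omega)$ solves the minimal surface equation
\[
\dive\bigg(\frac{\bn u}{\sqrt{1+\abs{\bn u}^{2}}}\bigg)=0;
\]
\item[(P)] $u$ is a weak solution of $\dive(\abs{\bn u}^{p-2}\bn u)=0$ in $\Omega$, where $1<p<\infty$.
\end{enumerate}
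\end{assum}

The first theorem is the positive result. It requires no regularity of the boundary and no restriction on the size of the ring.

\begin{thm}\label{thm:horo}
Let $u$ satisfy Assumption \ref{assum}, with $p\leq 2n+1$ in case (P). Suppose that $K_{0}$ and $K_{1}$ are horo-convex. Then $u$ has no critical points in $\Omega$, and for every $0<t<T$ the set $\{u\geq t\}$ is a smooth, strictly horo-convex body.
\end{thm}

The second theorem shows that neither of the two hypotheses can be relaxed.

\begin{thm}\label{thm:sharp}
Consider one of the following situations:
\begin{enumerate}[(i)]
\item equation (M), $c=0$ and $n\geq2$;
\item equation (M), $0<c<1$ and $n\geq1$;
\item equation (P) with $p>2n+1$, $c=1$ and $n\geq1$.
\end{enumerate}
Then there are a smooth convex ring with $\ka_{i}\geq c$ on $\del K_{0}$ and $\del K_{1}$, and a function $u$ satisfying Assumption \ref{assum}, such that $\{u=T/2\}$ has a principal curvature less than $c$ at one of its regular points. In case (i) one can achieve $\ka_{i}>0$ on $\del K_{0}$ and $\del K_{1}$.
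\end{thm}

Case (i) is the negative answer to the convexity problem. Theorem \ref{thm:horo} also has a consequence for exterior domains. The {\it $p$-capacitary potential} of a convex body $K$ is the continuous function which equals $1$ on $K$, is $p$-harmonic outside $K$ and tends to $0$ at infinity.

\begin{cor}
Let $K\subset\bbH^{n+1}$ be a horo-convex body, $1<p\leq 2n+1$, and let $u$ be the $p$-capacitary potential of $K$. Then $\{u\geq t\}$ is smooth and strictly horo-convex for all $0<t<1$.
\end{cor}

\begin{proof}
Let $u_{R}$ solve (P) with $T=1$, $K_{1}=K$ and $K_{0}$ a ball of large radius $R$ about a fixed point. The comparison principle gives $0\leq u-u_{R}\leq\max_{\del K_{0}}u$, so $u_{R}\to u$. By Theorem \ref{thm:horo} and Lemma \ref{lemma:spindle} below, we have $u_{R}(z)\geq\min\{u_{R}(x),u_{R}(y)\}$ whenever $z$ lies in the spindle $[x,y]$. This passes to the limit, and by the same lemma the bodies $\{u\geq t_{0}\}$, $0<t_{0}<1$, are horo-convex. Now apply Theorem \ref{thm:horo} to $u-t_{0}$ with $K_{0}=\{u\geq t_{0}\}$ and $t_{0}<t$.
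\end{proof}

\subsection*{Some history}

Shiffman \cite{Shiffman} proved in 1956 that a minimal annulus in $\bbR^{3}$, bounded by convex curves in two parallel planes, meets every intermediate plane in a convex curve. A year later Gabriel \cite{Gabriel} showed that the Green's function of a convex domain in $\bbR^{3}$ has convex level sets. His idea was to maximise
\[
\min\{u(x),u(y)\}-u(z)
\]
over the triples for which $z$ lies on the segment from $x$ to $y$. Lewis \cite{Lewis} carried this over to $p$-harmonic functions on Euclidean convex rings, for all $p>1$ and in all dimensions. Korevaar \cite{Korevaar} treated a class of equations which contains the minimal surface equation. He used a constant rank theorem for the second fundamental form of the level sets, a technique which goes back to Caffarelli/Friedman \cite{CaffarelliFriedman} and Korevaar/Lewis \cite{KorevaarLewis}. For recent work on the sections of Euclidean minimal tubes, see Tkachev \cite{Tkachev}.

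In curved spaces, Papadimitrakis \cite{Papadimitrakis} proved convexity of the level curves of harmonic functions on convex rings of the hyperbolic plane, and Ma/Zhang \cite{MaZhang} studied harmonic functions on convex rings in space forms of any dimension. The work closest to ours is that of Wang/Zhang \cite{WangZhang}, who proved strict convexity of the level sets of minimal graphs over convex rings in space forms of non-negative curvature. To our knowledge, it has not been known whether this sign condition is needed in dimension at least three. Theorem \ref{thm:sharp} shows that it is.

Horo-convexity is a familiar substitute for convexity in the theory of curvature flows in hyperbolic space, see Cabezas-Rivas/Miquel \cite{CabezasRivasMiquel} and Wang/Xia \cite{WangXia}. It enters here because the level sets of a steep minimal graph move with an acceleration close to their mean curvature vector. The proof of Theorem \ref{thm:horo} follows the scheme of Gabriel and Lewis, with segments replaced by horocyclic arcs, and then uses a constant rank argument. A tilted horocycle bends at second order. The resulting term competes with the mean curvature $n$ of a horosphere, and this produces the threshold $p=2n+1$, which has no Euclidean counterpart.

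\section{Horo-convexity and evolution equations}

\subsection*{Horo-convexity}

We use horospherical coordinates $(\xi,r)\in\bbR^{n}\times\bbR$, in which
\[
\bar g=dr^{2}+e^{-2r}\abs{d\xi}^{2}.
\]
Thus $(\xi,e^{r})$ are the coordinates of the upper half-space model, $\{r\geq0\}$ is a horoball, and horizontal lines are horocycles.

Let $x\neq y$. Each totally geodesic $2$-plane through $x$ and $y$ contains two horocyclic arcs from $x$ to $y$, and these bound a convex lens. The {\it spindle} $[x,y]$ is the union of all these lenses, and we put $[x,x]=\{x\}$. The spindle is a solid of revolution about the geodesic segment from $x$ to $y$. It depends continuously on $(x,y)$, its interior is connected, and its boundary is smooth away from $x$ and $y$. We include a proof of the following standard fact.

\begin{lemma}\label{lemma:spindle}
A body $K$ is horo-convex if and only if $[x,y]\subset K$ for all $x,y\in K$. In this case $[x,y]\subset\inte K$ for all $x,y\in\inte K$.
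\end{lemma}

\begin{proof}
A given horocyclic arc is a horizontal segment in a suitable half-space model, and in this model all horoballs are convex in the Euclidean sense. Hence a horoball containing $x$ and $y$ contains $\del[x,y]$. Being geodesically convex, it contains $[x,y]$. This proves one implication. The last claim follows by moving $x$ and $y$ with isometries close to the identity.

Conversely, suppose that $K$ contains its spindles. Then $K$ is convex. Let $x\in\del K$, let $N$ be the inner normal of a supporting hyperplane at $x$, and let $B$ be the horoball with inner normal $N$ at $x$. Denote by $\vartheta(D)$ the angle between a geodesic segment of length $D$ and a horocyclic arc with the same endpoints. A point $y$ at distance $D$ from $x$ lies in $B$ exactly if the geodesic from $x$ to $y$ makes an angle of at most $\frac\pi2-\vartheta(D)$ with $N$. This is true for $y\in K$, because $[x,y]$ lies on one side of the supporting hyperplane. So $K\subset B$. As $B$ lies in the supporting half-space, $K$ is the intersection of these horoballs.
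\end{proof}

In a vertical $2$-plane with horizontal Euclidean coordinate $\si$, the equation
\[
e^{r}=e^{a}\big((1+b\si)^{2}+b^{2}e^{2r}\big)
\]
describes a horocycle. For $b=0$ it is a horizontal line, and otherwise it is a circle which touches the ideal boundary at $\si=-1/b$. For bounded $\si$ and small $(a,b)$, its branch near $r=0$ is a smooth graph with
\begin{equation}\label{horocycle}
r=a+2b\si+b^{2}(1-\si^{2})+O(\abs a^{3}+\abs b^{3}).
\end{equation}

\begin{lemma}\label{lemma:tilt}
Let $x\neq y$ be points of $\{r=0\}$ and let $\la,\mu>0$ with $\la+\mu=1$. For $(x',y')$ near $(x,y)$ there is a point $z'\in[x',y']$, depending smoothly on $(x',y')$, with
\begin{equation}\label{tilt}
\xi_{z'}=\la\xi_{x'}+\mu\xi_{y'},\qquad
r_{z'}=\la r_{x'}+\mu r_{y'}+\tfrac14\la\mu(r_{x'}-r_{y'})^{2}+O(\abs{r_{x'}}^{3}+\abs{r_{y'}}^{3}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\abs{\xi_{x'}-\xi_{y'}}$. In the vertical plane through $x'$ and $y'$, choose $\si$ such that these points have $\si=-\mu\ell$ and $\si=\la\ell$ respectively. By the inverse function theorem there is a unique small pair $(a,b)$ for which \eqref{horocycle} passes through both. Let $z'$ be the point of this horocycle with $\si=0$. Then $r_{y'}-r_{x'}=2b\ell$ up to terms of second order, and
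\[
r_{z'}-\la r_{x'}-\mu r_{y'}=(\la\mu^{2}+\mu\la^{2})b^{2}\ell^{2}=\la\mu b^{2}\ell^{2}
\]
up to terms of third order.
\end{proof}

\subsection*{Evolution equations}

\begin{rem}[Regularity and maximum principles]\label{rem:reg}
We use the following standard properties of solutions of (M) and (P), see \cite{GilbargTrudinger} for the former and \cite{Tolksdorf,Vazquez} for the latter. The function $u$ is of class $C^{1}$ in $\Omega$ and smooth where $\bn u\neq0$. If its restriction to a connected open subset of $\Omega$ attains an extremum, then this restriction is constant. If $z\in\Omega$ lies on the boundary of an open ball in $\Omega$ on which $u>u(z)$, or on which $u<u(z)$, then $\bn u(z)\neq0$ by Hopf's lemma. In particular $0<u<T$ in $\Omega$.
\end{rem}

\begin{nota}
Where $\bn u\neq0$, we set
\[
w=\frac1{\abs{\bn u}},\qquad \nu=-w\bn u.
\]
The level set has the induced metric $g$, the connection $\n$, the Laplacian $\Delta$, the second fundamental form $h$ with respect to $\nu$, and the mean curvature $H=g^{ij}h_{ij}$. Indices after a semicolon denote $\n$-derivatives. Finally,
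\[
(\al,\be)=(1,1)\ \text{ in case (M)},\qquad(\al,\be)=\big(0,\tfrac1{p-1}\big)\ \text{ in case (P)},\qquad\psi=\al+\be w^{2}.
\]
\end{nota}

Away from critical points, both equations take the form
\begin{equation}\label{Q}
\mathcal Qu:=\tr_{\nu^{\perp}}\bn^{2}u+\frac{\bn^{2}u(\nu,\nu)}{\be+\al\abs{\bn u}^{2}}=0.
\end{equation}
Since $\bn^{2}u=-h/w$ on $\nu^{\perp}$, this says
\begin{equation}\label{eq:normal}
w^{3}\,\bn^{2}u(\nu,\nu)=\psi H.
\end{equation}
Under the hypotheses of Theorem \ref{thm:horo} we have
\begin{equation}\label{threshold}
2\be n\geq1.
\end{equation}

Parametrise the level sets $\{u=t\}$ along the flow of $-w\nu$, and write a dot for $\del_{t}$. The tensor which measures horo-convexity is $S=h-g$.

\begin{lemma}
Where $\bn u\neq0$, we have
\begin{equation}\label{ev-1}
\dot g_{ij}=-2wh_{ij},\qquad\dot w=-\psi H,\qquad\dot S_{ij}=w_{;ij}-w(S^{2})_{ij}
\end{equation}
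and
\begin{equation}\label{ev-2}
\begin{aligned}
\ddot S_{ij}+\psi\Delta S_{ij}={}&-\psi\abs S^{2}h_{ij}-2\be w(w_{;i}H_{;j}+w_{;j}H_{;i})-2\be Hw_{;i}w_{;j}\\
&+w_{;i}h^{k}_{j}w_{;k}+w_{;j}h^{k}_{i}w_{;k}-\abs{\n w}^{2}h_{ij}\\
&+wg^{kl}w_{;k}S_{ij;l}-2\be Hw\big(\dot S_{ij}+w(S^{2})_{ij}\big)+\psi H(S^{2})_{ij}-\del_{t}\big(w(S^{2})_{ij}\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The variation formulas for the normal velocity $-w$, see \cite[Sec.~2.3]{Gerhardt}, are
\[
\dot g_{ij}=-2wh_{ij},\qquad\dot h_{ij}=w_{;ij}-w\big((h^{2})_{ij}+g_{ij}\big).
\]
Their difference is the equation for $\dot S$. Also $\dot w=-w\,\del_{\nu}w=-w^{3}\bn^{2}u(\nu,\nu)$, so \eqref{eq:normal} completes \eqref{ev-1}.

Differentiating once more, we get
\[
\ddot S_{ij}=(\dot w)_{;ij}-\dot\Gamma^{k}_{ij}w_{;k}-\del_{t}\big(w(S^{2})_{ij}\big).
\]
Here the Codazzi equation gives
\[
-\dot\Gamma^{k}_{ij}w_{;k}=wg^{kl}w_{;k}S_{ij;l}+w_{;i}h^{k}_{j}w_{;k}+w_{;j}h^{k}_{i}w_{;k}-\abs{\n w}^{2}h_{ij},
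\]
while
\[
(\dot w)_{;ij}=-\psi H_{;ij}-2\be w(w_{;i}H_{;j}+w_{;j}H_{;i})-2\be H(w_{;i}w_{;j}+ww_{;ij}).
\]
In the last expression we replace $w_{;ij}$ by means of \eqref{ev-1}, and $H_{;ij}$ by means of Simons' identity
\[
H_{;ij}=\Delta h_{ij}+(\abs h^{2}+n)h_{ij}-H(h^{2})_{ij}-Hg_{ij}=\Delta S_{ij}+\abs S^{2}h_{ij}-H(S^{2})_{ij}.
\]
This yields \eqref{ev-2}.
\end{proof}

\section{Horo-convexity of the level sets}

The main step towards Theorem \ref{thm:horo} is the following three-point inequality.

\begin{prop}\label{prop:three}
Under the hypotheses of Theorem \ref{thm:horo}, for all $x,y\in K_{0}$ and $z\in[x,y]$ we have
\[
u(z)\geq\min\{u(x),u(y)\}.
\]
\end{prop}

\begin{proof}
Suppose that $\min\{u(x),u(y)\}-u(z)=2\de>0$ for some such triple. By uniform continuity there is $d_{0}>0$ such that any two points of $K_{0}$ at which the values of $u$ differ by at least $\de$ have distance at least $d_{0}$. Let $\ell_{0}$ bound the lengths of all horocyclic arcs with endpoints in $K_{0}$. Put
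\[
\phi(t)=t-\ep t(2T-t),\qquad v=\phi(u),
\]
where $\ep>0$ is so small that on $[0,T]$
\begin{equation}\label{phi}
t-\de\leq\phi(t)\leq t,\qquad\max\big\{\tfrac12,1-\tfrac{2d_{0}}{\ell_{0}}\big\}\leq\phi'\leq1,\qquad\phi''>0.
\end{equation}
From now on, $(x,y,z)$ denotes a maximum point of
\[
\min\{v(x),v(y)\}-u(z)
\]
on the compact set of triples with $x,y\in K_{0}$ and $z\in[x,y]$. The maximum is at least $\de$, and therefore
\begin{equation}\label{gap}
u(x),\,u(y)\geq u(z)+\de.
\end{equation}

\medskip\noindent{\it Step 1: The position of the three points.}
By \eqref{gap} we have $x,y\in\inte K_{0}$ and $z\notin K_{1}$. Lemma \ref{lemma:spindle} then gives $z\in\Omega$. The point $z$ minimises $u$ on $[x,y]$. By Remark \ref{rem:reg}, the set $\{u=u(z)\}$ is relatively open and closed in the interior of $[x,y]$. By \eqref{gap} it is not the whole interior, so it does not meet the interior. Hence $z$ lies on a horocyclic arc from $x$ to $y$, and by Hopf's lemma $\bn u(z)$ is a positive multiple of the inner normal of the spindle.

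Choose coordinates in which this arc is a straight segment in $\{r=0\}$. Then the inner normal of the spindle at $z$ is $\del_{r}$, and
\[
\xi_{z}=\la\xi_{x}+\mu\xi_{y},\qquad\la+\mu=1,\qquad\la,\mu\geq\frac{d_{0}}{\ell_{0}},
\]
where the last inequality comes from \eqref{gap}. We compare with the triples $(x',y',z')$ of Lemma \ref{lemma:tilt}.

If $u(x)>u(y)$, we could keep $y'=y$ and move $x'$ freely, which would give $\bn u(z)=0$. By symmetry we conclude $u(x)=u(y)$. This common value is less than $T$, since otherwise $z\in[x,y]\subset K_{1}$. Thus $x,y\in\Omega$.

The two $C^{1}$-functions $v(x')-u(z')$ and $v(y')-u(z')$ agree at $(x,y)$, and their minimum has a local maximum there. So a convex combination of their differentials vanishes. In view of \eqref{tilt}, there is $\theta\in[0,1]$ such that, in the coordinates $(\xi,r)$,
\[
\theta\,dv(x)=\la\,du(z),\qquad(1-\theta)\,dv(y)=\mu\,du(z).
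\]
Hence $\bn v(x)$ and $\bn v(y)$ are positive multiples of $\del_{r}$ as well, and the numbers
\[
w_{x}=\frac1{\del_{r}v(x)},\qquad w_{y}=\frac1{\del_{r}v(y)},\qquad w_{z}=\frac1{\del_{r}u(z)}
\]
satisfy
\begin{equation}\label{first}
w_{z}=\la w_{x}+\mu w_{y}.
\end{equation}
In particular $u$ is smooth near all three points.

\medskip\noindent{\it Step 2: The equation at the three points.}
For $(X,t)$ near $0\in\bbR^{n}\times\bbR$, define the smooth function $f_{x}$ by
\[
v\big(\xi_{x}+X,f_{x}(X,t)\big)=v(x)+t,\qquad f_{x}(0,0)=0.
\]
Define $f_{y}$ in the same way, and define $f_{z}$ with $u$ in place of $v$. For $q\in\{x,y,z\}$ we have $D_{X}f_{q}=0$ and $\del_{t}f_{q}=w_{q}$ at the origin. Put
\[
L_{q}=\sum_{i=1}^{n}\del^{2}_{X_{i}}f_{q}(0,0),\qquad A_{q}=\del_{t}^{2}f_{q}(0,0).
\]
The level set through $q$ has mean curvature $n+L_{q}$ at $q$. The vertical lines are unit speed geodesics, so $A_{z}=-w_{z}^{3}\,\bn^{2}u(\nu,\nu)$, and \eqref{eq:normal} becomes
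\begin{equation}\label{Az}
A_{z}=-(\al+\be w_{z}^{2})(n+L_{z}).
\end{equation}
At $x$ and $y$ we have $\bn v=\phi'\bn u$ and $\bn^{2}v(\nu,\nu)>\phi'\bn^{2}u(\nu,\nu)$. With $\omega=\phi'(u(x))^{2}$, this gives
\begin{equation}\label{Ax}
A_{q}<-\Big(\frac\al\omega+\be w_{q}^{2}\Big)(n+L_{q}),\qquad q\in\{x,y\}.
\end{equation}

\medskip\noindent{\it Step 3: The second order conditions.}
Take $x'=(\xi_{x}+X,f_{x}(X,t))$ and $y'=(\xi_{y}+Y,f_{y}(Y,t))$. Maximality implies $u(z')\geq u(z)+t$. Since $\del_{r}u>0$ near $z$, we obtain from \eqref{tilt}
\begin{equation}\label{compare}
f_{z}(\la X+\mu Y,t)\leq\la f_{x}+\mu f_{y}+\tfrac14\la\mu(f_{x}-f_{y})^{2}+O(\abs{f_{x}}^{3}+\abs{f_{y}}^{3}),
\end{equation}
where $f_{x}=f_{x}(X,t)$ and $f_{y}=f_{y}(Y,t)$. For $X=Y=0$, the terms of second order in $t$ give
\begin{equation}\label{vertical}
A_{z}\leq\la A_{x}+\mu A_{y}+\tfrac12\la\mu(w_{x}-w_{y})^{2}.
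\end{equation}
Next let $t=0$, $X=\si\eta_{1}e_{i}$ and $Y=\si\eta_{2}e_{i}$ with $\eta_{1},\eta_{2}\in\bbR$. We take the terms of second order in $\si$ in \eqref{compare} and sum over $i$, which gives
\begin{equation}\label{horizontal}
(\la\eta_{1}+\mu\eta_{2})^{2}L_{z}\leq\la\eta_{1}^{2}L_{x}+\mu\eta_{2}^{2}L_{y}.
\end{equation}
We use \eqref{horizontal} with $(\eta_{1},\eta_{2})=(w_{x},w_{y})$ and with $(\eta_{1},\eta_{2})=(1,\pm1)$. By \eqref{phi} we have $(\la-\mu)^{2}\leq\omega\leq1$, so together with \eqref{first} we find
\begin{equation}\label{traces}
w_{z}^{2}L_{z}\leq\la w_{x}^{2}L_{x}+\mu w_{y}^{2}L_{y},\qquad\omega L_{z}\leq\la L_{x}+\mu L_{y}.
\end{equation}

Finally, insert \eqref{Az} and \eqref{Ax} into \eqref{vertical}. Using $\la w_{x}^{2}+\mu w_{y}^{2}-w_{z}^{2}=\la\mu(w_{x}-w_{y})^{2}$, we arrive at
\begin{align*}
0>{}&\frac\al\omega\big(\la L_{x}+\mu L_{y}-\omega L_{z}\big)+\be\big(\la w_{x}^{2}L_{x}+\mu w_{y}^{2}L_{y}-w_{z}^{2}L_{z}\big)\\
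&+n\al\Big(\frac1\omega-1\Big)+\Big(\be n-\frac12\Big)\la\mu(w_{x}-w_{y})^{2}.
\end{align*}
By \eqref{traces} and \eqref{threshold}, all four terms on the right are non-negative. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:weak}
Under the hypotheses of Theorem \ref{thm:horo}, the bodies $\{u\geq t\}$, $0<t<T$, are horo-convex. Moreover $\bn u\neq0$ and $S\geq0$ throughout $\Omega$.
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{prop:three} and Lemma \ref{lemma:spindle}. The interior of the convex body $\{u\geq t\}$ is connected and contains $K_{1}$, so $u>t$ there by the strong maximum principle. Hence every point with $u=t$ is a boundary point of this body. It is touched from outside by a ball on which $u<t$, and Hopf's lemma gives $\bn u\neq0$. Thus the level sets are smooth, and comparison with their supporting horospheres shows $h\geq g$.
\end{proof}

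\section{Strict horo-convexity}

Throughout this section the hypotheses of Theorem \ref{thm:horo} are in force, and we write
\[
s=\tr S=H-n\geq0.
\]
We first show that $S$ cannot degenerate in only some directions.

\begin{lemma}\label{lemma:null}
If $S$ has a non-trivial kernel at a point of $\Omega$, then $S=0$ at this point.
\end{lemma}

\begin{proof}
Choose coordinates on the level set such that at the given point $g_{ij}=\de_{ij}$, the tensor $S$ is diagonal and $S_{11}=0$. Since $S\geq0$ in $\Omega$, at this point we have
\[
S_{11;k}=0,\qquad\dot S_{11}=0,\qquad\ddot S_{11}\geq0,\qquad(S^{2})_{11}=\del_{t}(S^{2})_{11}=0.
\]
So the last line of \eqref{ev-2} vanishes for $i=j=1$. With $h_{11}=1$ and $H=n+s$, we get
\begin{equation}\label{null}
0\geq\big(\psi\Delta S_{11}+4\be ww_{;1}H_{;1}+2\be sw_{;1}^{2}\big)+\psi\abs S^{2}+(2\be n-2)w_{;1}^{2}+\abs{\n w}^{2}.
\end{equation}

To estimate the bracket, fix $\zeta\in\bbR$ and transport the orthonormal frame $(e_{i})$ in parallel along the geodesic $\si\mapsto\exp(\si e_{k})$ of the level set. The function $S(e_{1}+\si\zeta e_{k},e_{1}+\si\zeta e_{k})$ has a minimum at $\si=0$. By the Codazzi equation, its second derivative there is
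\[
S_{11;kk}+4\zeta S_{kk;1}+2\zeta^{2}S_{kk}\geq0.
\]
Summation over $k$ gives
\[
\Delta S_{11}+4\zeta H_{;1}+2\zeta^{2}s\geq0\qquad\text{for all }\zeta\in\bbR.
\]
Take $\al$ times this inequality with $\zeta=0$, and add $\be w^{2}$ times this inequality with $\zeta=w_{;1}/w$. The result says that the bracket in \eqref{null} is non-negative. Hence
\[
0\geq\psi\abs S^{2}+(2\be n-1)w_{;1}^{2},
\]
and \eqref{threshold} implies $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
By Corollary \ref{cor:weak} and Lemma \ref{lemma:null}, it suffices to prove $s>0$ in $\Omega$. We write $\mathcal R$ for any term which is locally bounded by a multiple of $s+\abs{\dot s}+\abs{\n s}$. Since $S\geq0$, we have $\abs S\leq s$. From $\del_{t}g^{ij}=2w(g^{ij}+S^{ij})$ we obtain
\[
g^{ij}\dot S_{ij}=\mathcal R,\qquad g^{ij}\ddot S_{ij}=\ddot s+\mathcal R.
\]
As $\n H=\n s$, the trace of \eqref{ev-2} therefore reads
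\[
\ddot s+\psi\Delta s=(2-n-2\be n)\abs{\n w}^{2}+\mathcal R.
\]
The coefficient of $\abs{\n w}^{2}$ is at most $1-n\leq0$, and $\del_{t}^{2}+\psi\Delta$ is an elliptic operator on the connected set $\Omega$. By the strong maximum principle, either $s>0$ or $s\equiv0$ in $\Omega$. The second alternative is impossible, since a level set has principal curvatures greater than $1$ where it touches an enclosing geodesic sphere.
\end{proof}

\section{Counterexamples on thin rings}

All the examples of Theorem \ref{thm:sharp} come from one construction. Let $N$ be the boundary of a smooth convex body, and let $\rho$ be a smooth function near $N$ with $N=\{\rho=0\}$ and $\bn\rho\neq0$ pointing outwards. We assume that the level sets of $\rho$ bound convex bodies. In this section $w=1/\abs{\bn\rho}$, $\nu=w\bn\rho$ and $H$ refer to the level sets of $\rho$. For $m>0$ we define
\begin{equation}\label{P}
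P=w^{3}\,\bn^{2}\rho(\nu,\nu)+(\al m^{2}+\be w^{2})H.
\end{equation}

\begin{lemma}\label{lemma:thin}
For small $\de>0$, equation (M), respectively (P), has a solution $u_{\de}$ in the ring $\{\abs\rho<\de\}$, continuous up to the boundary and with boundary values $-m\rho$. It satisfies, uniformly in the ring,
\begin{equation}\label{expansion}
u_{\de}=-m\rho-\frac m2(\de^{2}-\rho^{2})\frac Pw+O(\de^{3}).
\end{equation}
Moreover $\bn u_{\de}+m\bn\rho\to0$ uniformly on $\{\abs\rho\leq\de/2\}$ as $\de\to0$.
\end{lemma}

\begin{proof}
Write $\mathcal Qu=a(\bn u):\bn^{2}u$ for the operator in \eqref{Q}, and put $W=P/w$. The definition \eqref{P} says precisely that
\[
a(-m\bn\rho):\big(\bn^{2}\rho-W\,d\rho\otimes d\rho\big)=0.
\]
For $\Lambda>0$ and $\de\leq1/\Lambda$, consider
\[
u^{\pm}=-m\rho-\frac m2(\de^{2}-\rho^{2})(W\mp\Lambda\de).
\]
In the ring we have
\[
\bn u^{\pm}=-m\bn\rho+O(\de),\qquad\bn^{2}u^{\pm}=-m\bn^{2}\rho+m(W\mp\Lambda\de)\,d\rho\otimes d\rho+O(\de),
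\]
with constants independent of $\Lambda$. Consequently
\[
\mathcal Qu^{\pm}=\mp m\Lambda\de\;a(-m\bn\rho):(d\rho\otimes d\rho)+O(\de).
\]
Fix $\Lambda$ large. Then for all small $\de$, the functions $u^{-}\leq u^{+}$ are a subsolution and a supersolution, and both have the required boundary values. In case (P), the comparison principle places the solution of the Dirichlet problem between them. In case (M), Perron's method gives a solution between them. It rests on the interior gradient estimate and the solvability on small balls, for which we refer to \cite{Spruck}. This proves \eqref{expansion}.

For the last claim, multiply distances and the function $u_{\de}$ by $1/\de$, which preserves both equations. On rescaled balls of a fixed small radius about points of $\{\abs\rho\leq\de/2\}$, the metrics converge smoothly to the Euclidean metric, and $(u_{\de}+m\rho)/\de\to0$ uniformly. The interior estimates for the gradient and its H\"older norm \cite{GilbargTrudinger,Spruck,Tolksdorf} improve this to local convergence in $C^{1}$.
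\end{proof}

The function $u=u_{\de}+m\de$ satisfies Assumption \ref{assum} with $T=2m\de$, and $\{u=T/2\}=\{u_{\de}=0\}$.

\begin{lemma}\label{lemma:criterion}
Let $c\geq0$. Suppose that $N$ contains a unit speed curve $\gamma=\gamma(\si)$, defined near $\si=0$, with
\begin{equation}\label{ruling}
\bn_{\gamma'}\gamma'=-c\nu,\qquad\bn_{\gamma'}\nu=c\gamma',
\end{equation}
and that the restriction of $P$ to $\gamma$ satisfies
\begin{equation}\label{criterion}
P''(0)+(c^{2}-1)P(0)<0.
\end{equation}
Then for all small $\de$, the set $\{u_{\de}=0\}$ has a regular point with a principal curvature less than $c$.
\end{lemma}

\begin{proof}
By \eqref{ruling}, the curve $\gamma$ and the geodesics normal to $N$ along it lie in one totally geodesic $2$-plane. Choose $\eta,\si_{0}>0$ such that $\tilde P=P+\eta\si^{2}$ satisfies $\tilde P''+(c^{2}-1)\tilde P<0$ on $[-\si_{0},\si_{0}]$. In that plane, consider the curves
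\[
\gamma_{\tau}(\si)=\exp_{\gamma(\si)}\Big(-\big(\tfrac12\de^{2}\tilde P(\si)+\tau\de^{3}\big)\nu\Big),\qquad\abs\si\leq\si_{0}.
\]
By \eqref{expansion} there is a constant $C$ such that for $\abs\tau\leq C$ and small $\de$,
\[
\Big\lvert\frac{w(\gamma(\si))}m\,u_{\de}(\gamma_{\tau}(\si))-\tfrac12\eta\de^{2}\si^{2}-\tau\de^{3}\Big\rvert<C\de^{3}.
\]
Thus $u_{\de}>0$ on $\gamma_{C}$ and $u_{\de}(\gamma_{-C}(0))<0$. For small $\de$ we also have $u_{\de}>0$ at the endpoints of all these curves. Hence for some $\abs\tau<C$, the restriction of $u_{\de}$ to $\gamma_{\tau}$ attains the minimum value $0$ at an interior point $q$.

Let $e$ be the unit tangent of $\gamma_{\tau}$ at $q$, and write its curvature vector there as $-k\nu_{\tau}$, where $\nu_{\tau}$ is the unit normal in the plane which is close to $\nu$. The first variation of the geodesic curvature in $\bbH^{2}$ gives
\[
k=c+\tfrac12\de^{2}\big(\tilde P''+(c^{2}-1)\tilde P\big)+O(\de^{3})<c.
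\]
By Lemma \ref{lemma:thin}, the point $q$ is regular, and the outer normal $\nu_{\de}$ of $\{u_{\de}\geq0\}$ at $q$ satisfies $0<\ip{\nu_{\de}}{\nu_{\tau}}\leq1$. The second derivative of $u_{\de}$ along $\gamma_{\tau}$ is non-negative at $q$. For the second fundamental form of $\{u_{\de}=0\}$ this means
\[
h(e,e)\leq k\ip{\nu_{\de}}{\nu_{\tau}}<c,
\]
where the last step uses $c\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each case we find $\rho$, $m$ and $\gamma$ as in Lemma \ref{lemma:criterion}, such that the level sets of $\rho$ near $N$ satisfy $\ka_{i}\geq c$.

\medskip\noindent(i) We use the Klein model with coordinates $x=(x_{1},x')\in\bbR\times\bbR^{n}$, in which hyperbolic and Euclidean convexity agree. Take a smooth convex body in the open unit ball which coincides with the cylinder $\{\abs{x'}\leq\frac12\}$ near $\{x_{1}=0\}$, and let $1+\rho$ be its Minkowski gauge function. All level sets of $\rho$ are convex.

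The rulings of the cylinder are geodesics orthogonal to the totally geodesic hyperplane $\{x_{1}=0\}$. If $\si$ is the signed distance to this hyperplane, then $\bar g=d\si^{2}+\cosh^{2}\si\,g_{\bbH^{n}}$, and near $\si=0$ the hypersurface $N$ is the product of an interval with a geodesic sphere of $\bbH^{n}$. Hence a ruling $\gamma$ satisfies \eqref{ruling} with $c=0$, and along it
\[
H=\frac{H_{0}}{\cosh\si}.
\]
Here $H_{0}$ is the mean curvature of that sphere, which is positive because $n\geq2$. In \eqref{P} only the term $m^{2}H$ depends on $m$. Therefore
\[
P''(0)-P(0)=-2m^{2}H_{0}+O(1)\qquad\text{as }m\to\infty,
\]
and \eqref{criterion} holds for large $m$.

To make the boundary strictly convex, apply Lemma \ref{lemma:thin} to $\rho+\de^{3}\abs x^{2}$ instead of $\rho$. This function has a positive definite Euclidean Hessian, so its level sets have $\ka_{i}>0$. The estimates in that lemma are uniform under this perturbation, and the right-hand side of \eqref{expansion} changes by $O(\de^{3})$. So the proof of Lemma \ref{lemma:criterion} applies unchanged.

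\medskip\noindent(ii) We use the half-space model with vertical coordinate $x_{n+1}$, and for later use we allow $0<c\leq1$. A hypersurface with Euclidean outer normal $\nu^{E}$ and Euclidean principal curvatures $\ka_{i}^{E}$ has
\[
\ka_{i}=x_{n+1}\ka_{i}^{E}-\nu^{E}_{n+1}.
\]
Fix a Euclidean unit vector $\nu^{0}$ with $\nu^{0}_{n+1}=-c$. Take a smooth Euclidean convex body $L$ with $0\in\inte L$, which is rotationally symmetric about $\bbR\nu^{0}$, has a flat disc with outer normal $\nu^{0}$ in its boundary, and has positive principal curvatures away from this disc. We choose it such that the curvature of the profile curve is increasing just beyond the rim of the disc.

Let $\vartheta$ be the angle between $\nu^{E}$ and $\nu^{0}$. Near the rim, the profile curvature is at least $\vartheta$ divided by the arc length from the rim. The other principal curvatures equal $\sin\vartheta$ divided by the distance to the axis. So there is $c_{0}>0$ with
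\[
\ka_{i}^{E}\geq c_{0}\abs{\nu^{E}-\nu^{0}}\qquad\text{on }\del L.
\]
For small $\ep>0$ and $\abs\tau\leq\frac12$, the bodies $L_{\tau}=e_{n+1}+\ep(1+\tau)L$ therefore satisfy
\[
\ka_{i}-c=x_{n+1}\ka_{i}^{E}-(\nu^{E}-\nu^{0})_{n+1}\geq0,
\]
and their flat discs are umbilic with $\ka_{i}=c$. Define $\rho=\tau$ on $\del L_{\tau}$, and let $\gamma$ be an intrinsic geodesic in the interior of the disc of $L_{0}$. It satisfies \eqref{ruling}, and $H=nc$ along it. For equation (M) we get
\[
P''(0)+(c^{2}-1)P(0)=m^{2}nc(c^{2}-1)+O(1)\qquad\text{as }m\to\infty.
\]
If $c<1$, this is negative for large $m$.

\medskip\noindent(iii) Take the bodies $L_{\tau}$ from (ii) with $c=1$. They are horo-convex, and their discs lie in horizontal horospheres. After a dilation, the disc of $L_{0}$ lies in $\{r=0\}$ and is centred at $\xi=0$. Let $\gamma(\si)=(\si e_{1},0)$, and let $I_{\tau}$ be the hyperbolic rotation by the angle $\tau$ about $\gamma(0)$ in the vertical plane through $\gamma$. For a large constant $\Lambda$, the boundaries of the horo-convex bodies $I_{\tau}(L_{\Lambda\tau})$ move outwards with positive speed at $\tau=0$. So for small $\abs\tau$ they are the level sets $\{\rho=\tau\}$ of a function $\rho$ as above.

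Near $\gamma(0)$, these level sets meet the vertical plane in horocycles $r=f(\si,\tau)$ of the form \eqref{horocycle}. The parameters $a(\tau)$ and $b(\tau)$ are smooth and vanish at $\tau=0$. The rotation tilts the horocycle at a non-zero rate, so $b_{1}=b'(0)\neq0$. Along $\gamma$ we have
\[
w=-\del_{\tau}f=-a'(0)-2b_{1}\si,\qquad w^{3}\,\bn^{2}\rho(\nu,\nu)=\del_{\tau}^{2}f=a''(0)+2b''(0)\si+2b_{1}^{2}(1-\si^{2}).
\]
With $\al=0$ and $H=n$, we obtain from \eqref{P}
\[
P''(0)=4(2\be n-1)b_{1}^{2}.
\]
This is negative exactly if $p>2n+1$, and then \eqref{criterion} holds with $c=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CabezasRivasMiquel}
E.~Cabezas-Rivas and V.~Miquel, \emph{Volume preserving mean curvature flow in the hyperbolic space}, Indiana Univ. Math. J. \textbf{56} (2007), 2061--2086.

\bibitem{CaffarelliFriedman}
L.~A.~Caffarelli and A.~Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. \textbf{52} (1985), 431--456.

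\bibitem{Gabriel}
R.~M.~Gabriel, \emph{A result concerning convex level surfaces of 3-dimensional harmonic functions}, J. London Math. Soc. \textbf{32} (1957), 286--294.

\bibitem{Gerhardt}
C.~Gerhardt, \emph{Curvature problems}, International Press, Somerville, 2006.

\bibitem{GilbargTrudinger}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Korevaar}
N.~J.~Korevaar, \emph{Convexity of level sets for solutions to elliptic ring problems}, Comm. Partial Differential Equations \textbf{15} (1990), 541--556.

\bibitem{KorevaarLewis}
N.~J.~Korevaar and J.~L.~Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. \textbf{97} (1987), 19--32.

\bibitem{Lewis}
J.~L.~Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. \textbf{66} (1977), 201--224.

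\bibitem{MaZhang}
X.-N.~Ma and Y.~Zhang, \emph{The convexity and the Gaussian curvature estimates for the level sets of harmonic functions on convex rings in space forms}, J. Geom. Anal. \textbf{24} (2014), 337--374.

\bibitem{Papadimitrakis}
M.~Papadimitrakis, \emph{On convexity of level curves of harmonic functions in the hyperbolic plane}, Proc. Amer. Math. Soc. \textbf{114} (1992), 695--698.

\bibitem{Shiffman}
M.~Shiffman, \emph{On surfaces of stationary area bounded by two circles, or convex curves, in parallel planes}, Ann. of Math. (2) \textbf{63} (1956), 77--90.

\bibitem{Spruck}
J.~Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^{n}\times\bbR$}, Pure Appl. Math. Q. \textbf{3} (2007), 785--800.

\bibitem{Tkachev}
V.~G.~Tkachev, \emph{Support functions of sections of $p$-minimal tubes}, preprint, 2026, arXiv:2611.29625.

\bibitem{Tolksdorf}
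P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Vazquez}
J.~L.~V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

\bibitem{WangXia}
G.~Wang and C.~Xia, \emph{Isoperimetric type problems and Alexandrov--Fenchel type inequalities in the hyperbolic space}, Adv. Math. \textbf{259} (2014), 532--556.

\bibitem{WangZhang}
P.~Wang and D.~Zhang, \emph{Convexity of level sets of minimal graph on space form with nonnegative curvature}, J. Differential Equations \textbf{262} (2017), 5534--5564.

\end{thebibliography}

\end{document}
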